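\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psh}{\mathrm{PSH}(\Omega)}
\newcommand{\pshn}{\mathrm{PSH}^-(\Omega)}
\newcommand{\NP}[1]{\mathrm{NP}(dd^c #1)^n}
\newcommand{\NNP}{\mathcal{N}_{\mathrm{NP}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[Non-pluripolar complex Monge-Amp\`ere equations]{A short proof of existence and uniqueness for non-pluripolar complex Monge-Amp\`ere equations}
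\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Do, Do, Le and Pham on the non-pluripolar complex Monge-Amp\`ere equation with prescribed singularity in a bounded domain of $\C^n$. The proof rests only on the Bedford-Taylor theory of bounded plurisubharmonic functions. In particular, it uses no earlier existence theorem for the inhomogeneous equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $\Om\subset\C^n$ is a bounded domain, and $\pshn$ is the set of plurisubharmonic (psh) functions $u\leq 0$ on $\Om$ with $u\not\equiv-\infty$. For bounded $u$, the measure $(\ddc u)^n$ was constructed by Bedford and Taylor \cite{BT76, BT82}. A basic principle for the equation $(\ddc u)^n=\mu$ is that it has a solution as soon as it has a subsolution. Ko\l odziej \cite{Kol95} proved this for bounded functions on strictly pseudoconvex domains. \AA hag, Cegrell, Czy\.z and Pham \cite{ACCP} proved it in Cegrell's classes \cite{Ceg04} on hyperconvex domains.

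An arbitrary psh function $u$ still has a non-pluripolar Monge-Amp\`ere measure $\NP{u}$, which need not be locally finite \cite{BT87}. On compact K\"ahler manifolds, Darvas, Di Nezza and Lu \cite{DDL21} solved the corresponding equation with prescribed singularity. The following local counterpart of their problem is due to Do, Do, Le and Pham \cite{DDLP}. For $u,v\in\pshn$, write $v\preceq u$ if
$$v\leq u+O(1)\ \text{ on }\Om\qquad\text{and}\qquad
\liminf_{\{u>-\infty\}\ni z\to\xi}\big(u(z)-v(z)\big)\geq 0\ \text{ for all }\xi\in\partial\Om,$$
and put
$$P[u]=\big(\sup\{v\in\pshn:\ v\preceq u\}\big)^*,\qquad \NNP=\{u\in\pshn:\ P[u]=0\}.$$
A function $\phi\in\pshn$ is called \emph{model} if $P[\phi]=\phi$. Given a model function $\phi$ and a positive Borel measure $\mu$ on $\Om$ that vanishes on pluripolar sets, one looks for $u\in\pshn$ with
\begin{equation}\label{NPMA}
\begin{cases}
\NP{u}=\mu,\\
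P[u]=\phi.
\end{cases}
\end{equation}
Our purpose is to give a simpler proof of the main result of \cite{DDLP}.

\begin{theorem}[{\cite[Theorem 1.2]{DDLP}}]\label{main}
Suppose that some $v\in\pshn$ satisfies $\NP{v}\geq\mu$ and $P[v]=\phi$, and let
$$S=\{w\in\pshn:\ w\leq\phi,\ \NP{w}\geq\mu\}.$$
Then the function $u_S=(\sup_{w\in S}w)^*$ solves \eqref{NPMA}. If in addition $\NP{\psi}\geq\mu$ for some $\psi\in\NNP$, then \eqref{NPMA} has no other solution.
\end{theorem}

The only earlier proof that we know is the original one; the sequel \cite{DP25} takes the theorem as an input. That proof starts from existence theorems of Cegrell \cite{Ceg04} and \AA hag \cite{Aha07} and from the comparison principle of \cite{ACCP}. It solves an auxiliary problem on open sets, transfers the solution to plurifine open sets by the quasi-Lindel\"of property, and reaches $u_S$ after two further double limits. Uniqueness is derived from two Xing-type inequalities, based on \cite{NP09}, and from a characterization of model functions.

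We need none of these steps, nor Ko\l odziej's theorem. Theorem \ref{main} follows in a few lines from two statements about functions in $\pshn$, and we prove both directly.
\begin{itemize}
\item If $\NP{u}\geq\mu$ and equality fails, then there is $w\neq u$ with $u\leq w\preceq u$ and $\NP{w}\geq\mu$ (Theorem \ref{lift}).
\item If $\NP{u}\leq\NP{w}$ and $w+H\leq u$, then $w+P[H]\leq u$ (Theorem \ref{compare}).
\end{itemize}
For the first statement, we let $u$ vary only on a relatively compact set where it is bounded. Energies are then finite, whatever the singularities of $u$ and the mass of $\mu$. Pushing $u$ up increases a suitable functional, and a minimal function among those that keep this gain is a subsolution. No approximating equation is solved, and no compactness argument or a priori estimate is needed.

The tools have the following origins. The functional, and its variation along envelopes, come from Berman-Boucksom \cite{BB10} and Berman-Boucksom-Guedj-Zeriahi \cite{BBGZ13}; for the short way of estimating this variation, compare \cite{LN15}. The variational method was applied on hyperconvex domains in \cite{ACC12, GLZb, BLSZ}, where the functional is optimized over a finite energy class. The minimal function is selected as in the ordering principle of Brezis and Browder \cite{BrBr76}. The proof of the second statement keeps two devices of \cite[Section 5]{DDLP}: multiplication by $1+\epsilon$ before truncating, and addition of a psh correction term, which goes back to \cite[Theorem 3.1]{ACCP}.

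Section \ref{secpre} lists the results that we quote and derives the elementary properties of $\NP{u}$. The two statements above are established in Sections \ref{seclift} and \ref{seccomp}, and Theorem \ref{main} is deduced in Section \ref{secproof}.

\section{Preliminaries}\label{secpre}
\subsection{Bedford-Taylor theory}
We use freely Choquet's lemma, the maximum principle, and two elementary facts: the supremum of a family in $\pshn$ equals its upper regularization almost everywhere, and an inequality between psh functions holds everywhere if it holds almost everywhere.

By \cite{BT82}, every psh function is quasi-continuous: its restriction to the complement of an open set of arbitrarily small capacity is continuous, with values in $[-\infty,\infty)$. Also, the Monge-Amp\`ere measure of a locally bounded psh function vanishes on pluripolar sets. The only other results that we quote are the following (see also \cite{GZ17}). In this list, $a,b,a_j,b_j$ are locally bounded psh functions on $\Om$.

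\begin{itemize}
\item[(B1)] \emph{Convergence} (\cite{BT82}, \cite[Theorem 3.2]{BT87}). If $a_j\to a$ uniformly, or monotonically almost everywhere, then $\int h\,(\ddc a_j)^n\to\int h\,(\ddc a)^n$ for every bounded quasi-continuous $h$ with compact support. If $a_j\searrow a$ and $b_j\searrow b$, then $a_j\,\ddc b_j\wedge T\to a\,\ddc b\wedge T$ weakly, for $T=\ddc c_1\wedge\dots\wedge\ddc c_{n-1}$ with locally bounded psh functions $c_i$.
\item[(B2)] \emph{Locality} (\cite[Corollary 4.3]{BT87}). If $a=b$ on a set $U=\{u>c\}$, where $u\in\psh$ and $c\in\R$, then $(\ddc a)^n=(\ddc b)^n$ on $U$.
\item[(B3)] \emph{Maximum} (\cite[Proposition 11.9]{Dem89}, \cite[Chapter 3]{GZ17}). One has
$$(\ddc\max\{a,b\})^n\geq\one_{\{a\geq b\}}(\ddc a)^n+\one_{\{a<b\}}(\ddc b)^n.$$
\item[(B4)] \emph{Comparison} (\cite[Theorem 4.1]{BT82}). If $a,b$ are bounded and $\{a<b\}\Subset\Om$, then
$\int_{\{a<b\}}(\ddc b)^n\leq\int_{\{a<b\}}(\ddc a)^n$.
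\item[(B5)] \emph{Balayage} (\cite[Proposition 9.1]{BT82}). For each open ball $B\Subset\Om$ there is a psh function $\hat a\geq a$ with $\hat a=a$ on $\Om\setminus B$ and $(\ddc\hat a)^n=0$ on $B$.
\end{itemize}

\subsection{Non-pluripolar measures}
We write $u^{(k)}=\max\{u,-k\}$ for $k>0$.

\begin{definition}[\cite{BT87}]
For $u\in\psh$, the measure $\NP{u}$ is the Borel measure carried by $\{u>-\infty\}$ that agrees with $(\ddc u^{(k)})^n$ on $\{u>-k\}$ for every $k$.
\end{definition}

The definition is consistent by (B2). The measure $\NP{u}$ vanishes on pluripolar sets, and it is finite on $K\cap\{u>-k\}$ for every compact $K\subset\Om$. The next two lemmas are standard (cf.\ \cite[Lemmas 2.5, 2.6 and 4.2]{DDLP}).

\begin{lemma}\label{summax}
For $u,v\in\pshn$ we have
\begin{itemize}
\item[(i)] $\NP{(u+v)}\geq\NP{u}+\NP{v}$;
\item[(ii)] $\NP{\max\{u,v\}}\geq\one_{\{u\geq v\}}\NP{u}+\one_{\{u<v\}}\NP{v}$.
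\end{itemize}
\end{lemma}
\begin{proof}
The sets $\{u+v>-k\}$ exhaust $\Om$ up to a pluripolar set. On such a set, the functions $u$, $v$, $u+v$, $\max\{u,v\}$ exceed $-k$ and equal $u^{(k)}$, $v^{(k)}$, $u^{(k)}+v^{(k)}$, $\max\{u^{(k)},v^{(k)}\}$ respectively. By (B2) we are reduced to bounded functions. For these, (i) follows by expanding the product and (ii) is (B3).
\end{proof}

\begin{lemma}\label{supsub}
Let $S\subset\pshn$ be a non-empty family, all of whose members satisfy $\NP{w}\geq\mu$. Then $u=(\sup_{w\in S}w)^*$ satisfies $\NP{u}\geq\mu$.
\end{lemma}
\begin{proof}
By Choquet's lemma and Lemma \ref{summax}(ii), $u$ is almost everywhere the limit of an increasing sequence $u_j\in\pshn$ with $\NP{u_j}\geq\mu$. Put $U=\{u_1>-k\}$. Then $(\ddc u_j^{(k)})^n\geq\one_U\mu$ for all $j$, so $(\ddc u^{(k)})^n\geq\one_U\mu$ by (B1). Since $u>-k$ on $U$, this gives $\NP{u}\geq\one_U\mu$. Now let $k\to\infty$, noting that $\mu\leq\NP{u_1}$ is carried by $\{u_1>-\infty\}$.
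\end{proof}

\subsection{The relation \texorpdfstring{$\preceq$}{of domination}}\label{secrel}
If $v\leq u+O(1)$, then $v=-\infty$ wherever $u=-\infty$. Since $\partial\Om$ is compact, $v\preceq u$ therefore means that $v\leq u+O(1)$ and that, for each $\epsilon>0$, we have $v\leq u+\epsilon$ outside a compact subset of $\Om$. Hence the relation $v\preceq u$ persists if we increase $u$, or add the same element of $\pshn$ to both sides. In particular $P$ is order preserving. Also $u\leq P[u]$, because $u\preceq u$.

\section{Raising a subsolution}\label{seclift}
The existence part of Theorem \ref{main} will come from the following result.

\begin{theorem}\label{lift}
Let $u\in\pshn$, and let $\mu$ be a positive Borel measure with $\mu\leq\NP{u}$ and $\mu\neq\NP{u}$. Then there is $w\in\pshn$ such that
$$u\leq w\preceq u,\qquad w\neq u,\qquad \NP{w}\geq\mu.$$
\end{theorem}

We first prove two well-known lemmas in the form that we need. If $f:\Om\to[-\infty,\infty)$ is upper semicontinuous and has a psh minorant, then the regularized supremum of its psh minorants is still at most $f$. So $f$ has a largest psh minorant, which we denote by $Q(f)$. For versions of the first lemma, see \cite{GLZa} and \cite[Theorem 2.7]{ACLR25}.

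\begin{lemma}\label{contact}
If $f$ is moreover quasi-continuous, then $\NP{Q(f)}$ vanishes on $\{Q(f)<f\}$.
\end{lemma}
\begin{proof}
Choose continuous functions $f_j\geq-j$ decreasing to $f$. The functions $p_j=Q(f_j)$ are locally bounded and decrease to $p=Q(f)$. Each point of $\{p_j<f_j\}$ lies in a ball $B$ with $\sup_{\overline B}p_j<\inf_Bf_j$. By the maximum principle, the function $\hat p_j$ of (B5) is at most $f_j$, so it equals $p_j$. Thus $(\ddc p_j)^n=0$ on $\{p_j<f_j\}$.

Fix $i$, $k$ and $0\leq\chi\in C_c(\Om)$, and put
$$h=\chi\max\big\{0,\ \min\{1,\ f-p_i,\ p+k\}\big\}.$$
For $j\geq i$ we have $-k<p_j<f_j$ on $\{h>0\}$, so $\int h\,(\ddc p_j^{(k)})^n=0$ by (B2). By (B1), it follows that $\int h\,\NP{p}=\int h\,(\ddc p^{(k)})^n=0$. Countably many of the sets $\{h>0\}$ cover $\{-\infty<p<f\}$, and the lemma follows.
\end{proof}

The second lemma expresses the concavity of the Monge-Amp\`ere energy (cf.\ \cite{BB10, BBGZ13}).

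\begin{lemma}\label{energy}
Let $c$ be a bounded psh function on $\Om$, and let $\cH$ be the set of bounded psh functions that equal $c$ outside a compact subset of $\Om$. There is a function $E:\cH\to\R$ such that
$$E(b)-E(a)\geq\int_\Om(b-a)(\ddc b)^n\qquad\text{for all }a,b\in\cH.$$
\end{lemma}
\begin{proof}
Let $f,h$ be differences of elements of $\cH$, and let $T=\ddc c_1\wedge\dots\wedge\ddc c_{n-1}$ with $c_i\in\cH$. Then
\begin{equation}\label{parts}
\int f\,\ddc h\wedge T=\int h\,\ddc f\wedge T\qquad\text{and}\qquad\int h\,\ddc h\wedge T\leq0.
\end{equation}
Indeed, $T$ is closed and positive, so Stokes' theorem gives \eqref{parts} for the convolutions of $f$ and $h$ with a radial mollifier. These have support in a fixed compact set, and we pass to the limit by (B1). Define
$$E(c+f)=\sum_{j=0}^n\frac1{j+1}\binom nj\int f\,(\ddc f)^j\wedge(\ddc c)^{n-j}.$$
Put $h=b-a$ and $a_s=a+sh$ for $0\leq s\leq 1$. Then $e(s)=E(a_s)$ is a polynomial. By \eqref{parts} and the binomial formula,
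$$e'(s)=\int h\,(\ddc a_s)^n,\qquad e''(s)=n\int h\,\ddc h\wedge(\ddc a_s)^{n-1}\leq0.$$
Hence $e(1)-e(0)\geq e'(1)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Both $\mu$ and $\NP{u}$ are carried by $\{u>-\infty\}$. So we can fix $k$ and $0\leq\chi\in C_c(\Om)$ such that their restrictions to
$$G=\{g>0\},\qquad\text{where }g=\chi\max\{u+k,0\},$$
are different. These restrictions are finite measures. Let
$$\cK=\{w\in\psh:\ u\leq w\leq u+g\}.$$
A function $w\in\cK$ equals $u$ outside $G\Subset\Om$. Hence $w\leq0$ by the maximum principle, and $w\preceq u$. On $G$ we have $w>-k$, so
$$\sigma_w:=\one_G\NP{w}-\one_G\mu=\one_G(\ddc w^{(k)})^n-\one_G\mu$$
is a finite signed measure. The difference of $q,w\in\cK$ is understood to be $0$ outside $G$, so that $q-w=q^{(k)}-w^{(k)}$ on $\Om$. Apply Lemma \ref{energy} with $c=u^{(k)}$, and put $F(w)=E(w^{(k)})-\int_Gw\,d\mu$. Then
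\begin{equation}\label{concave}
F(q)-F(w)\geq\int(q-w)\,d\sigma_q\qquad\text{for all }q,w\in\cK.
\end{equation}
This is the only property of $F$ that we use.

\medskip
\noindent\textbf{Step 1: how to increase $F$.}
\emph{Let $w\in\cK$, and let $h$ be a bounded quasi-continuous function vanishing outside $G$. Suppose that for $0<t<1$ the function $w+th$ is upper semicontinuous and lies between $u$ and $u+g$. If $\int h\,d\sigma_w>0$, then $q_t=Q(w+th)\in\cK$ satisfies $F(q_t)>F(w)$ for small $t$.}

On $G$ we have $q_t-w\leq th$. By Lemma \ref{contact}, equality holds almost everywhere with respect to $\NP{q_t}$. Therefore \eqref{concave} gives
$$F(q_t)-F(w)\geq\int_G(q_t-w)\,\NP{q_t}-\int_G(q_t-w)\,d\mu\geq t\int h\,d\sigma_{q_t}.$$
Since $w-t\sup|h|\leq q_t\leq w+t\sup|h|$, the functions $q_t^{(k)}$ tend uniformly to $w^{(k)}$ as $t\to0$. By (B1), $\int h\,d\sigma_{q_t}\to\int h\,d\sigma_w>0$, which proves the claim.

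\medskip
\noindent\textbf{Step 2: the choice of $w$.}
The measure $\sigma_u$ is positive and non-zero, so $\int g\,d\sigma_u>0$. As $g$ is upper semicontinuous, Step 1 applies with $w=u$ and $h=g$. It gives $w_1\in\cK$ with $F(w_1)>F(u)$. Let
$$\cA=\{w\in\cK:\ F(w)\geq F(w_1)\}.$$
Then $u\notin\cA$. Moreover $\cA$ is closed under decreasing limits. Indeed, if $q_j\in\cA$ decrease to $q$, then $q\in\cK$, and $F(q)-F(q_j)\geq\int(q-q_j)\,d\sigma_q\to0$ by \eqref{concave} and dominated convergence.

It follows that $\cA$ has a minimal element. To see this, put $I(q)=\int_G(q-u)\,dV\geq0$, where $dV$ is Lebesgue measure. Starting from $w_1$, choose $w_{j+1}\in\cA$ with $w_{j+1}\leq w_j$ and
$$I(w_{j+1})\leq\inf\{I(q):\ q\in\cA,\ q\leq w_j\}+1/j.$$
Let $w=\lim w_j\in\cA$. If $q\in\cA$ and $q\leq w$, then $I(w)\leq I(q)+1/j$ for every $j$, and hence $q=w$.

\medskip
\noindent\textbf{Step 3: $w$ is a subsolution.}
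Let $\eta:\Om\to(0,1)$ be continuous, and put $h=-\eta(w-u)$. For $0<t<1$, the function
$$w+th=(1-t\eta)w+t\eta u$$
is upper semicontinuous and lies between $u$ and $w$. If we had $\int h\,d\sigma_w>0$, Step 1 would give $q_t\in\cK$ with $q_t\leq w$ and $F(q_t)>F(w)$, contrary to the minimality of $w$ in $\cA$. Thus $\int\eta\,(w-u)\,d\sigma_w\geq0$ for all such $\eta$, so the measure $(w-u)\sigma_w$ is positive. This means that
$$\NP{w}\geq\mu\quad\text{on }\{w>u\}.$$
On the remaining set $\{w=u\}$, Lemma \ref{summax}(ii) applied to $w=\max\{u,w\}$ gives $\NP{w}\geq\NP{u}\geq\mu$. Finally, $u\leq w\preceq u$ because $w\in\cK$, and $w\neq u$ because $u\notin\cA$.
\end{proof}

\section{A comparison principle}\label{seccomp}
For uniqueness, the following consequence of (B4) is enough.

\begin{theorem}\label{compare}
Let $u,w,H\in\pshn$ satisfy $\NP{u}\leq\NP{w}$ and $w+H\leq u$. Then $w+P[H]\leq u$.
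\end{theorem}
\begin{proof}
It suffices to show that $b:=w+H'\leq u$ for every $H'\preceq H$. Taking the supremum over $H'$ then gives $w+P[H]\leq u$ almost everywhere, hence everywhere.

By Section \ref{secrel} we have $b\preceq u$. In particular, $b\leq u+C$ for some $C>0$. Choose a constant $A$ such that $\rho=|z|^2-A\leq-1$ on $\Om$. For $\epsilon>0$, put
$$b_\epsilon=(1+\epsilon)b+\epsilon\rho,\qquad D=\{u<b_\epsilon\}.$$
Since $b_\epsilon\leq b-\epsilon$ and $b\preceq u$, we have $D\Subset\Om$. On $D$ the function $b$ is finite and $b-C\leq u<(1+\epsilon)b$, so $b>-C/\epsilon$. Hence $b_\epsilon>u>-k$ on $D$, where $k=C+C/\epsilon$, and therefore $D=\{u^{(k)}<b_\epsilon^{(k)}\}$.

Now $b_\epsilon$ is the sum of $w$, $\epsilon\rho$ and $H'+\epsilon b\in\pshn$. The hypothesis, Lemma \ref{summax}(i) and (B4) give
$$\int_D\NP{u}+\epsilon^n\int_D(\ddc\rho)^n\leq\int_D\NP{b_\epsilon}\leq\int_D\NP{u}<\infty.$$
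So $D$ has Lebesgue measure zero, whence $b_\epsilon\leq u$ on $\Om$. Letting $\epsilon\to0$, we get $b\leq u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}
\begin{proof}[Existence]
Since $v\leq P[v]=\phi$, we have $v\in S$ and $v\leq u_S\leq\phi$. Applying $P$, we get $P[u_S]=\phi$. By Lemma \ref{supsub}, $\NP{u_S}\geq\mu$. If equality failed, Theorem \ref{lift} would give $w\neq u_S$ with $u_S\leq w\preceq u_S$ and $\NP{w}\geq\mu$. Then $w\leq P[u_S]=\phi$, so $w\in S$ and $w\leq u_S$, a contradiction.
\end{proof}

\begin{proof}[Uniqueness]
Let $u$ and $u'$ solve \eqref{NPMA}. We have $\NP{u}\leq\NP{\psi}$ and $\psi+u\leq u$. Theorem \ref{compare} with $(w,H)=(\psi,u)$ gives
$$\psi+\phi\leq u.$$
Since $u'\leq P[u']=\phi$, it follows that $u'+\psi\leq u$. Theorem \ref{compare} with $(w,H)=(u',\psi)$ now gives
$$u'=u'+P[\psi]\leq u.$$
By symmetry, $u=u'$.
\end{proof}

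The two remarks below concern the hypotheses of Theorem \ref{main}. They are not used in its proof.

\begin{remark}
As noted in \cite{DDLP}, if $\psi$ exists then one can take $v=\phi+\psi$. Indeed, $\NP{v}\geq\mu$ by Lemma \ref{summax}(i). Moreover $\psi'\preceq\psi$ implies $\phi+\psi'\preceq v$, so $\phi=\phi+P[\psi]\leq P[v]\leq P[\phi]=\phi$.
\end{remark}

\begin{remark}
In \cite{DDLP}, the class $\NNP$ is also described as the set of functions whose smallest model majorant is $0$. The two descriptions agree because $P[u]$ is always model \cite[Theorem 5.4]{DDLP}. This too follows from the results above. Take an increasing sequence $\chi_j\in C_c(\Om,[0,1])$ such that every compact subset of $\Om$ lies in some set $\{\chi_j=1\}$, and put
$$p_j=Q\big(u+\chi_j\max\{u+j,0\}\big),\qquad p=(\lim p_j)^*.$$
Then $p_j\leq 0$ by the maximum principle and $u\leq p_j\preceq u$, so $u\leq p\leq P[u]$. By Lemma \ref{contact}, $\NP{p_j}$ vanishes on $\{\chi_j=1\}\cap\{u>-j/2\}$, where the obstacle is positive. Testing $(\ddc p_j^{(k)})^n$ against $\chi_k\max\{u+k,0\}$ and using (B1), we get $\NP{p}=0$. Theorem \ref{compare} with $(u,w,H)=(p,0,p)$ gives $P[p]\leq p$. Hence $P[u]\leq P[p]\leq p\leq P[u]$, and $P[u]=p$ is model.
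\end{remark}

\begin{thebibliography}{BBGZ13}

\bibitem[Ah07]{Aha07} P. \AA hag, \emph{A Dirichlet problem for the complex Monge-Amp\`ere operator in $\mathcal F(f)$}, Michigan Math. J. 55 (2007), 123--138.

\bibitem[ACC12]{ACC12} P. \AA hag, U. Cegrell, R. Czy\.z, \emph{On Dirichlet's principle and problem}, Math. Scand. 110 (2012), 235--250.

\bibitem[ACCP09]{ACCP} P. \AA hag, U. Cegrell, R. Czy\.z, H. H. Pham, \emph{Monge-Amp\`ere measures on pluripolar sets}, J. Math. Pures Appl. 92 (2009), 613--627.

\bibitem[ACLR25]{ACLR25} P. \AA hag, R. Czy\.z, C. H. Lu, A. Rashkovskii, \emph{Geodesic connectivity and rooftop envelopes in the Cegrell classes}, Math. Ann. 391 (2025), 3333--3361.

\bibitem[BLSZ26]{BLSZ} P. Badiane, C. H. Lu, S. Sambou, A. Zeriahi, \emph{Complex Monge-Amp\`ere equations with boundary values: a variational approach}, arXiv:2610.13478.

\bibitem[BT76]{BT76} E. Bedford, B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

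\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BT87]{BT87} E. Bedford, B. A. Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225--251.

\bibitem[BB10]{BB10} R. Berman, S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem[BBGZ13]{BBGZ13} R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, \emph{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013), 179--245.

\bibitem[BrBr76]{BrBr76} H. Brezis, F. E. Browder, \emph{A general principle on ordered sets in nonlinear functional analysis}, Adv. Math. 21 (1976), 355--364.

\bibitem[Ceg04]{Ceg04} U. Cegrell, \emph{The general definition of the complex Monge-Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

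\bibitem[DDL21]{DDL21} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021), 95--132.

\bibitem[Dem89]{Dem89} J.-P. Demailly, \emph{Potential theory in several complex variables}, lecture notes, Nice, 1989.

\bibitem[DDLP25]{DDLP} T. D. Do, H.-S. Do, V. T. Le, N. T. C. Pham, \emph{A Dirichlet type problem for non-pluripolar complex Monge-Amp\`ere equations}, Acta Math. Vietnam. 50 (2025), 305--328. Numbering as in arXiv:2407.00937.

\bibitem[DP25]{DP25} T. D. Do, N. T. C. Pham, \emph{An existence theorem for non-pluripolar complex Monge-Amp\`ere type equations on hyperconvex domains}, arXiv:2507.18116.

\bibitem[GLZ19a]{GLZa} V. Guedj, C. H. Lu, A. Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. 113 (2019), 273--313.

\bibitem[GLZ19b]{GLZb} V. Guedj, C. H. Lu, A. Zeriahi, \emph{Weak subsolutions to complex Monge-Amp\`ere equations}, J. Math. Soc. Japan 71 (2019), 727--738.

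\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem[Kol95]{Kol95} S. Ko\l odziej, \emph{The range of the complex Monge-Amp\`ere operator, II}, Indiana Univ. Math. J. 44 (1995), 765--782.

\bibitem[LN15]{LN15} C. H. Lu, V.-D. Nguyen, \emph{Degenerate complex Hessian equations on compact K\"ahler manifolds}, Indiana Univ. Math. J. 64 (2015), 1721--1745.

\bibitem[NP09]{NP09} V. K. Nguyen, H. H. Pham, \emph{A comparison principle for the complex Monge-Amp\`ere operator in Cegrell's classes and applications}, Trans. Amer. Math. Soc. 361 (2009), 5539--5554.

\end{thebibliography}
\end{document}
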